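\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\lc}{\leq_{\mathrm{lc}}}
\newcommand{\supp}{\operatorname{supp}}

\title{A coupling proof of the triangle inequalities\\ for relative log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For probability mass functions ordered by relative log-concavity,
$f\lc g\lc h$, Yu proved the reverse triangle inequality
\[
D(f|h)\geq D(f|g)+D(g|h)
\]
when $f$ and $g$ have the same finite mean, and
\[
D(h|f)\geq D(h|g)+D(g|f)
\]
when $g$ and $h$ do. We give a short proof that neither counts nor locates
sign changes. Under the usual maximal coupling, each inequality holds almost
surely for the log-likelihood ratios, up to a term of mean zero. The same
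argument covers continuous distributions.
\end{abstract}

\section{Introduction and main result}\label{sec1}

The support of a probability mass function (pmf) $f$ on
$\mathbf Z_+=\{0,1,\ldots\}$ is the set $\supp(f)=\{i: f_i>0\}$. For two
pmf's, $f$ is \emph{log-concave relative to} $g$, in symbols $f\lc g$, when
\begin{enumerate}
\item $\supp(f)$ and $\supp(g)$ are intervals of integers;
\item $\supp(f)\subset\supp(g)$;
\item $i\mapsto\log(f_i/g_i)$ is concave on $\supp(f)$.
\end{enumerate}
Ordinary log-concavity is the case of a geometric $g$, and ultra
log-concavity is the case of a Poisson $g$.

Whitt \cite{W} observed that $f\lc g$, together with equal means, implies
the convex order. Yu \cite{Yu10} used this to compare relative entropies.
The relative entropy is
\[
D(f|g)=\sum_{i\in\supp(f)} f_i\log(f_i/g_i)
\]
if $\supp(f)\subset\supp(g)$, and is $\infty$ otherwise. Our aim is a
simpler proof of the main theorem of \cite{Yu10}.

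\begin{theorem}[\cite{Yu10}]\label{main}
Suppose that $f\lc g\lc h$ are pmf's on $\mathbf Z_+$. When $f$ and $g$ have
the same finite mean, $D(f|h)$ is finite and
\begin{equation}\label{tri}
D(f|h)\geq D(f|g)+D(g|h).
\end{equation}
When $g$ and $h$ have the same finite mean,
\begin{equation}\label{tri-}
D(h|f)\geq D(h|g)+D(g|f).
\end{equation}
\end{theorem}

The earlier arguments go back to Karlin and Novikoff \cite{KN} and have two
stages. The first shows that two distinct pmf's with the same mean, ordered
by $\lc$, cross exactly twice. The second turns the crossings into an
inequality for concave functions. For the second stage Yu, following Karlin
and Studden \cite{KS}, tracks the signs of two successive partial sums and
then sums by parts. Marsiglietti and Melbourne
\cite[Theorems 2.2 and 2.3]{MM} subtract the secant through the two crossing
points instead, after excluding a single crossing by stochastic domination;
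see also \cite{GMPP,AAM}. Their argument, followed by Yu's reduction to the
convex order, is the simplest earlier route to Theorem~\ref{main} that we
know.

The proof given here has one stage. Couple the two pmf's with the same mean
so that their common mass stays in place. The remaining mass moves outward
from an interval, and a concave function has larger slope along the moves to
the left than along the moves to the right. This yields almost sure
inequalities, \eqref{path} and \eqref{path-} below, whose expectations are
\eqref{tri} and \eqref{tri-}.

Section~\ref{sec2} recalls two uses of Theorem~\ref{main}. The proof is in
Section~\ref{sec3} and can be read on its own. Section~\ref{sec4} treats
densities.

\section{Two implications of Theorem \ref{main}}\label{sec2}

Both implications are due to Yu \cite{Yu10}.

The first concerns the entropy $H(f)=-\sum_i f_i\log f_i$. Let $g$ be
log-concave, so that its mean is finite, and let $f\lc g$ have the same mean.
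For a geometric $h$ we have $g\lc h$, and $\log h_i$ is affine in $i$. Hence
$D(f|h)-D(g|h)=H(g)-H(f)$, and \eqref{tri} reads
\[
H(g)-H(f)\geq D(f|g).
\]
Poisson and binomial choices of $g$ give the maximum entropy theorems of
Johnson \cite{J} and Yu \cite{Yu08}.

The second concerns convergence to the Poisson pmf $\pi$ with mean
$\lambda>0$. For integers $m>\lambda$, let $b_m$ and $n_m$ be the binomial
and negative binomial pmf's with index $m$ and mean $\lambda$. Then
\[
b_m\lc b_{m+1}\lc\pi\lc n_{m+1}\lc n_m .
\]
So $D(b_m|\pi)$ decreases in $m$ by \eqref{tri}, and $D(n_m|\pi)$ decreases
in $m$ by \eqref{tri-}.

\section{Proof of Theorem \ref{main}}\label{sec3}

We use the standard maximal coupling (see Lindvall \cite{L}), written out in
the proof below. Hobson and Klimmek \cite{HK} also keep the common mass in
place and move the excess out of an interval. They assume the convex order
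and construct a martingale coupling, whereas we need neither.

\begin{lemma}\label{lem}
Let $p\lc q$ have the same finite mean, and let $w$ be concave on
$\supp(q)$. Then there are jointly distributed $X\sim p$ and $Y\sim q$, and a
real constant $c$, such that almost surely
\begin{equation}\label{key}
w(X)-w(Y)\geq c\,(X-Y).
\end{equation}
\end{lemma}

\begin{proof}
If $p=q$, take $X=Y$. Otherwise let
$\delta=\sum_x(p_x-q_x)^+=\sum_y(q_y-p_y)^+>0$ and set
\[
\Pr(X=Y=x)=\min(p_x,q_x),\qquad
\Pr(X=x,\,Y=y)=\frac{(p_x-q_x)^+(q_y-p_y)^+}{\delta}\quad(x\neq y).
\]
The marginals are $p$ and $q$. Call $(x,y)$ a \emph{move} if $p_x>q_x$ and
$p_y<q_y$, so that $(X,Y)$ is a move whenever $X\neq Y$. Since $X-Y$ has mean
zero and is not almost surely zero, there are both leftward moves ($y<x$) and
rightward moves ($y>x$).

Let $(x,y)$ be a leftward move and $(x',y')$ a rightward one. The set
$\{i:p_i>q_i\}$ is an interval, by concavity of $\log(p/q)$. It contains $x$
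and $x'$ but not $y$ or $y'$, so both $x$ and $x'$ lie strictly between $y$
and $y'$. Concavity of $w$ now gives
\[
\frac{w(x)-w(y)}{x-y}\ \geq\ \frac{w(y')-w(y)}{y'-y}\ \geq\
\frac{w(x')-w(y')}{x'-y'} .
\]
Thus some real $c$ is at most the slope of every leftward move and at least
the slope of every rightward move. Multiplying by $X-Y$, which is positive in
the first case and negative in the second, gives \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $X\sim p$ and $\supp(p)\subset\supp(q)$, then $\log(p_X/q_X)$ has
expectation $D(p|q)$. Its negative part is at most $q_X/p_X$, which is
integrable. Such expectations can therefore be added, whether finite or not.

For \eqref{tri}, apply Lemma~\ref{lem} to $f\lc g$ and $w=\log(g/h)$, so that
$X\sim f$ and $Y\sim g$. Adding $\log(f_X/g_X)+w(Y)$ to both sides of
\eqref{key} gives
\begin{equation}\label{path}
\log\frac{f_X}{h_X}\ \geq\ \log\frac{f_X}{g_X}+\log\frac{g_Y}{h_Y}+c\,(X-Y).
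\end{equation}
Take expectations. Moreover $D(f|h)<\infty$, because $f$ has a finite mean
and the concave function $\log(f/h)$ lies below an affine function on
$\supp(f)$.

For \eqref{tri-}, we may assume that the three supports coincide, since
otherwise $D(h|f)=\infty$. Apply Lemma~\ref{lem} to $g\lc h$ and
$w=\log(f/g)$, so that $X\sim g$ and $Y\sim h$. Adding
$\log(h_Y/g_Y)-w(X)$ to both sides of \eqref{key} gives
\begin{equation}\label{path-}
\log\frac{h_Y}{f_Y}\ \geq\ \log\frac{h_Y}{g_Y}+\log\frac{g_X}{f_X}+c\,(X-Y).
\end{equation}
Take expectations again.
\end{proof}

The constant $c$ plays the part of the slope of the secant in \cite{MM}, so
the two arguments are related, and both are short. The saving is the analysis
of crossings. All that remains of it is the fact that a nonzero random
variable with mean zero takes both signs. Also, no divergence is subtracted
from another, so the three need not first be shown to be finite.

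The quadrangle inequalities of \cite[Theorem 13]{Yu10} follow in the same
way. Let $f\lc g\lc g'\lc h$. If $f$ and $g$ have the same finite mean, apply
Lemma~\ref{lem} to $f\lc g$ and $w=\log(g'/h)$, add
$\log(f_X/g'_X)+\log(g_Y/h_Y)$ to both sides, and take expectations:
\[
D(f|h)+D(g|g')\geq D(f|g')+D(g|h).
\]
If $g'$ and $h$ have the same finite mean, we may again assume that all
supports coincide. Apply the lemma to $g'\lc h$ and $w=\log(f/g)$, and add
$\log(h_Y/g_Y)+\log(g'_X/f_X)$, to get
\[
D(h|f)+D(g'|g)\geq D(h|g)+D(g'|f).
\]

\section{The continuous case}\label{sec4}

For probability densities on $\mathbf R$, put $\supp(f)=\{x:f(x)>0\}$ and
define $\lc$ by the conditions of Section~\ref{sec1}, with real intervals.
Let $D(f|g)=\int f\log(f/g)$, which is $\infty$ if $f>0=g$ on a set of
positive measure. The following analogue is stated in \cite{Yu10} with the
proof omitted.

\begin{theorem}[\cite{Yu10}]
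Theorem~\ref{main} holds for probability densities $f\lc g\lc h$ on
$\mathbf R$.
\end{theorem}

\begin{proof}
Changing the densities at endpoints, we may take the supports to be open.
Then $D(h|f)=\infty$ unless they coincide. In Lemma~\ref{lem}, let
$\delta=\int(p-q)^+$, and take $X=Y$ if $\delta=0$. Otherwise let the law of
$(X,Y)$ be the sum of two measures: one on the diagonal, with density
$\min(p,q)$, and one on the plane, with density
\[
(p(x)-q(x))^+(q(y)-p(y))^+/\delta .
\]
Almost surely, $(X,Y)$ is a move or $X=Y$. The rest of the proofs of
Lemma~\ref{lem} and Theorem~\ref{main} makes no use of discreteness and
applies unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAM}
Alqasem, A., Aravinda, H. and Marsiglietti, A. (2026). Majorization, entropy
and concentration inequalities for discrete $\alpha$-concave random
variables. arXiv:2610.05439.

\bibitem{GMPP}
Gaxiola, T., Melbourne, J., Pigno, V. and Pollard, E. (2025).
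Anti-concentration inequalities for log-concave variables on the real line.
arXiv:2505.05793.

\bibitem{HK}
Hobson, D. and Klimmek, M. (2015). Robust price bounds for the forward
starting straddle. \emph{Finance Stoch.} \textbf{19} 189--214.
arXiv:1304.2141.

\bibitem{J}
Johnson, O. (2007). Log-concavity and the maximum entropy property of the
Poisson distribution. \emph{Stochastic Process. Appl.} \textbf{117} 791--802.

\bibitem{KN}
Karlin, S. and Novikoff, A. (1963). Generalized convex inequalities.
\emph{Pacific J. Math.} \textbf{13} 1251--1279.

\bibitem{KS}
Karlin, S. and Studden, W.J. (1966). \emph{Tchebycheff Systems: With
Applications in Analysis and Statistics}. New York: Interscience.

\bibitem{L}
Lindvall, T. (1992). \emph{Lectures on the Coupling Method}. New York: Wiley.

\bibitem{MM}
Marsiglietti, A. and Melbourne, J. (2022). Concentration inequalities for
log-concave sequences. arXiv:2205.08293.

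\bibitem{W}
Whitt, W. (1985). Uniform conditional variability ordering of probability
distributions. \emph{J. Appl. Probab.} \textbf{22} 619--633.

\bibitem{Yu08}
Yu, Y. (2008). On the maximum entropy properties of the binomial
distribution. \emph{IEEE Trans. Inform. Theory} \textbf{54} 3351--3353.

\bibitem{Yu10}
Yu, Y. (2010). Relative log-concavity and a pair of triangle inequalities.
\emph{Bernoulli} \textbf{16} 459--470. arXiv:1010.2043.

\end{thebibliography}
\end{document}
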